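# Δ-trees, compact Δ-spaces, and products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leiderman and Szeptycki proved that no Souslin tree is a Δ-space, and asked which trees are Δ-spaces. We show in ZFC that a Δ-tree has no uncountable chain in any $\omega_1$-preserving forcing extension, and we prove their conjecture on the trees $\sigma E$. Under $V=L$, a tree of any cardinality is a Δ-space if and only if it is special. This follows from a description of all locally compact Δ-spaces in $L$, which also shows that compact Δ-spaces in $L$ are countable unions of Eberlein compacta. Both statements are independent of ZFC. Finally, we determine in ZFC the spaces whose product with every Δ-space is a Δ-space, and deduce that Δ-spaces are not closed under finite products.

## 1. Introduction

All spaces are Tychonoff. A space is a *Δ-space* if every decreasing sequence $(D_n)$ of subsets with empty intersection has a decreasing sequence of open supersets $V_n\supseteq D_n$ with empty intersection. It is *countably metacompact* if this holds whenever the $D_n$ are closed. It is a *Q-space* if every subset is a $G_\delta$. Every σ-closed discrete space is a Q-space, and every Q-space is a Δ-space.

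Trees carry the interval topology and are assumed Hausdorff, so they are locally compact. A subset of a tree is *special* if it is a countable union of antichains. For a linear order $E$, $\sigma E$ is the tree of bounded well-ordered subsets of $E$ under end-extension.

### Previous results

Special trees are Q-spaces. Consistently, so is some nonspecial Aronszajn tree (Todorčević; see [LS, Fact 3.2]). Under diamond principles there are Aronszajn trees that are not countably metacompact [F2, Han]. The result we strengthen is:

> **Theorem** (Leiderman–Szeptycki [LS, Theorem 3.6]). No Souslin tree is a Δ-space.

For the smaller class of Q-spaces, Balogh and Junnila [BJ] proved under $V=L$ that those of character at most $\omega_1$ are σ-discrete. It follows that Q-trees are special in $L$. For products, it is known that the product of a Δ-space and a σ-closed discrete space is a Δ-space [KL2].

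Several problems from [LS] have since been solved [CIR, JMSS, IS]. To my knowledge the following remained open.

* Characterize the trees that are Δ-spaces [LS, Problem 3.8]. An answer for the trees $\sigma E$ is proposed in [LS, Conjecture 3.9].
* Decide whether $\sigma\mathbb Q$ is countably metacompact [LS, Problem 3.10]. Nyikos [Ny] announced that it is not, but [LS] reports that no proof was published.
* Is every compact Δ-space a countable union of Eberlein compacta? See [LT, Question 4.6] and [LS, Problem 5.6].
* Is the product of two Δ-spaces, or of two compact Δ-spaces, a Δ-space? See [KL, Problem 5.10] and [LS, §5].

### New results

**Theorem A (ZFC).**

1. If a tree is a Δ-space, then it has no uncountable chain in any forcing extension that preserves $\omega_1$.
2. A tree in which every countable chain has an upper bound is a Δ-space if and only if it is special.
3. $\sigma\mathbb Q$ is not countably metacompact.
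4. For a linear order $E$, the following are equivalent: $\sigma E$ is a Δ-space; $\sigma E$ is a Q-space; $\sigma E$ is special; $E$ contains no copy of $\omega_1$ or of $\mathbb Q$.

Part 1 contains the Leiderman–Szeptycki theorem. Indeed, forcing with the nodes of a Souslin tree that have uncountably many extensions is ccc and adds an uncountable chain. Part 4 is their conjecture.

A *neighbourhood assignment* $U$ on $X$ gives each $x$ an open set $U(x)\ni x$. Write $U^{-1}(y)=\{x:y\in U(x)\}$, and call $U$ *point-finite* if all these sets are finite.

**Definition.** A space is *σ-point-finite* if it has neighbourhood assignments $U_n$ $(n<\omega)$ such that for every $y$, some $U_n^{-1}(y)$ is finite.

We may always take the sets $U_n(x)$ decreasing in $n$. The property passes to subspaces.

**Theorem B ($V=L$).** A locally compact space is a Δ-space if and only if it is σ-point-finite. In particular:

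1. A tree is a Δ-space if and only if it is a Q-space, if and only if it is special.
2. A compact space is a Δ-space if and only if it is a countable union of scattered Eberlein compacta.
3. The product of a locally compact Δ-space and any Δ-space is a Δ-space.

**Theorem C (ZFC).** $X\times Y$ is a Δ-space for every Δ-space $Y$ if and only if $X$ is σ-point-finite. For a tree $X$, this holds if and only if $X$ is special. There is a Δ-space whose square is not a Δ-space.

**Theorem D.** Each of the following is consistent relative to ZFC.

1. There is a compact Δ-space $K$ of size $\aleph_1$, with empty third derived set, such that $K^2$ is not a Δ-space and $K$ is not a countable union of Eberlein compacta.
2. There is an Aronszajn tree that is a Δ-space but is neither a Q-space nor $\mathbb R$-embeddable.

Thus each of the three numbered statements in Theorem B is independent of ZFC.

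**Sources of the methods.** Theorem A uses an Ulam matrix and Kurepa's argument that $\sigma\mathbb Q$ is nonspecial. Lemma 3 adapts the regular/singular scheme of Fleissner [F1]; compare [BJ]. For Ψ-spaces, Theorem B also follows from Nyikos's theorem that, in $L$, closed discrete subsets of locally countable, countably metacompact spaces are $G_\delta$ (see [Sz]). The test space in Theorem C is modelled on Bing's Example G [Bi]. Theorem D(1) is in the spirit of Brendle's Q-set whose square is not a Q-set [Br]. Theorem D(2) is a tree version of Casas de la Rosa's observation on Alexandroff duplicates [LS, §6].

## 2. Preliminaries

A *majorant* of $f:X\to\omega$ is a function $g:X\to\omega$ such that $g\ge f$ and every set $\{g\le n\}$ is closed.

**Lemma 1.** The following are equivalent.

(a) $X$ is a Δ-space.

(b) For every $f:X\to\omega$ there is a neighbourhood assignment $N$ such that $f$ is bounded on each $N^{-1}(y)$.

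(c) Every $f:X\to\omega$ has a majorant.

*Proof.* For (a)⇒(b), expand $D_n=\{f\ge n\}$ to $V_n$ and put $N(x)=V_{f(x)}$. For (b)⇒(c), put $g(y)=\max f[N^{-1}(y)]$. Then $\{g>n\}=\bigcup_{f(x)>n}N(x)$ is open. For (c)⇒(a), take a majorant $g$ of $f(x)=\min\{n:x\notin D_n\}$ and put $V_n=\{g>n\}$. ∎

Subspaces and topological sums of Δ-spaces are Δ-spaces. By (b), so is the one-point compactification of a locally compact Δ-space. If $\pi:X\to Z$ is continuous and finite-to-one and $Z$ is a Δ-space, then $X$ is a Δ-space: compose $\pi$ with a majorant of $z\mapsto\max f[\pi^{-1}(z)]$.

We use two published facts.

* Compact Δ-spaces are scattered, and $\omega_1$ is not a Δ-space [KL]. In particular, Δ-trees have no uncountable chains.
* A compact space has a point-finite neighbourhood assignment if and only if it is a scattered Eberlein compactum [FKLS, Theorem 51].

**Lemma 2.**

(a) $X$ is σ-point-finite if and only if it is a countable union of closed subspaces that have point-finite neighbourhood assignments. For compact $X$, this means that $X$ is a countable union of scattered Eberlein compacta.

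(b) Every σ-closed discrete space is σ-point-finite. The converse holds if points are $G_\delta$.

(c) If $X$ is σ-point-finite and $Y$ is a Δ-space, then $X\times Y$ is a Δ-space. In particular, $X$ is a Δ-space.

(d) A closed discrete subset of a tree is special. A tree is σ-point-finite if and only if it is σ-closed discrete, if and only if it is special.

*Proof.* (a) Given witnesses $U_n$, use the closed sets $\{y:|U_n^{-1}(y)|\le m\}$. Conversely, let the closed sets $F_n$ cover $X$ and have point-finite assignments $N_n$. Put $U_n(x)=N_n(x)\cup(X\setminus F_n)$ for $x\in F_n$, and $U_n(x)=X\setminus F_n$ otherwise.

(b) The first claim follows from (a). For the converse, take decreasing witnesses with $\bigcap_nU_n(x)=\{x\}$. The sets $D_n=\{y:U_n^{-1}(y)=\{y\}\}$ then cover $X$. They are closed discrete because $U_n(x)\cap D_n\subseteq\{x\}$ for all $x$.

(c) Let $U_n$ be decreasing witnesses, let $f:X\times Y\to\omega$, and let $g_x$ be a majorant of $f(x,\cdot)$. Put
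$$N(x,y)=U_{f(x,y)}(x)\times\{g_x\ge f(x,y)\}.$$
Given $(x',y')$, choose $n$ with $U_n^{-1}(x')$ finite. If $(x',y')\in N(x,y)$ and $f(x,y)\ge n$, then $x\in U_n^{-1}(x')$ and $f(x,y)\le g_x(y')$. So $f$ is bounded on $N^{-1}(x',y')$.

(d) A closed discrete set $D$ meets each compact set $\{s:s\le t\}$ in a finite set. The nodes of $D$ with exactly $m$ predecessors in $D$ form an antichain, so $D$ is special. Conversely, antichains are closed discrete. Finally, a σ-point-finite tree is a Δ-space, so it has no uncountable chain and is first countable. Now apply (b). ∎

For the rest of the paper, fix injections $\iota_\alpha:\alpha\to\omega$ for $\alpha<\omega_1$.

## 3. Trees in ZFC: proof of Theorem A

### Part 1

Let $T$ be a Δ-tree. For $\xi<\omega_1$, put $f_\xi(t)=\iota_{\mathrm{ht}(t)}(\xi)$ if $\xi<\mathrm{ht}(t)<\omega_1$, and $f_\xi(t)=0$ otherwise. Choose majorants $g_\xi$ in the ground model.

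Suppose that $T$ has an uncountable chain in an extension preserving $\omega_1$, and work there. There is a chain $(t_\alpha)_{\alpha<\omega_1}$ with $\mathrm{ht}(t_\alpha)=\alpha$. The map $\alpha\mapsto t_\alpha$ is continuous, and the sets $\{g_\xi\le n\}$ are still closed. Hence for each $\xi$ there is $n_\xi$ such that
$$C_\xi=\{\alpha:g_\xi(t_\alpha)\le n_\xi\}$$
is a club.

Choose $n$ and a set $F$ of $n+2$ ordinals $\xi$ with $n_\xi=n$. Take $\alpha\in\bigcap_{\xi\in F}C_\xi$ above $\max F$. Then $\iota_\alpha$ maps $F$ injectively into $\{0,\dots,n\}$, a contradiction. ∎

### Part 2

Special trees are Δ-spaces by Lemma 2. Suppose that $T$ is a nonspecial Δ-tree in which countable chains have upper bounds. Let $A\subseteq T$ be nonspecial of least cardinality $\kappa$. The special sets form a σ-ideal containing the singletons, so $\theta=\operatorname{cf}\kappa$ is uncountable.

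Fix $h:A\to\theta$ with $|\{h\le\gamma\}|<\kappa$ for all $\gamma<\theta$. Since chains are countable,
$$H(t)=\sup\{h(a):a\in A,\ a<t\}<\theta\qquad(t\in T).$$
Choose disjoint stationary sets $S_n\subseteq\theta$ consisting of ordinals of cofinality $\omega$. Put $f(t)=n$ if $H(t)\in S_n$, and $f(t)=0$ if there is no such $n$. Let $g$ be a majorant of $f$, and choose $k$ such that $B=A\cap\{g\le k\}$ is nonspecial.

Let $B'$ consist of those $b\in B$ whose cone $\{c\in B:c\ge b\}$ is nonspecial. The set $B\setminus B'$ is the union of the cones of its minimal elements. These cones are special and mutually incomparable, so $B\setminus B'$ is special. Thus $B'\ne\emptyset$, and for each $b\in B'$ the set $\{c\in B':c>b\}$ is nonspecial and has size $\kappa$.

We can therefore choose $b_s\in B'$ for $s\in\theta^{<\omega}$ so that
$$b_{s^\frown\gamma}>b_s,\qquad h(b_{s^\frown\gamma})>\gamma .$$
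For club many $\delta$ we have $H(b_s)<\delta$ for all $s\in\delta^{<\omega}$. Take such a $\delta\in S_{k+1}$ and a sequence $\gamma_n\nearrow\delta$.

The chain $b_n=b_{(\gamma_0,\dots,\gamma_n)}$ has an upper bound, so it converges to a node $t$ in whose predecessors it is cofinal. Then $g(t)\le k$. But $H(t)=\delta$, so $f(t)=k+1$, a contradiction. ∎

### Part 3

Partition $\mathbb R$ into sets $B,B_0,B_1,\dots$, each meeting every nonempty perfect set. A *limit node* of $\sigma\mathbb Q$ is a nonempty node with no maximum. Put
$$U=\{t\in\sigma\mathbb Q:\ \sup s\in B\text{ for every limit node }s\le t\}.$$
Let $D$ be the antichain of minimal nodes outside $U$. The sets
$$D_n=\{t\in D:\sup t\in\textstyle\bigcup_{m\ge n}B_m\}$$
are closed and decreasing, with empty intersection. If $\sigma\mathbb Q$ is countably metacompact, it is covered by closed sets $F_n$ with $F_n\cap D_n=\emptyset$. Assume this.

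Consider pairs $(t,q)$ with $\emptyset\ne t\in U$, $q\in\mathbb Q$ and $\sup t<q$. Write $(t',q')\prec(t,q)$ if $t'>t$ and $q'<q$. A set $E$ of pairs is *dense below* $p$ if for every $p'\prec p$ there is $p''\prec p'$ in $E$.

*Claim.* Suppose that each $E_n$ is dense below $p$ and that $C\subseteq\mathbb R$ meets every nonempty perfect set. Then there is a $\prec$-decreasing sequence $(t_n,q_n)\in E_n$ such that $u=\bigcup_nt_n$ satisfies $\sup u\in C$.

*Proof of the claim.* Appending a rational larger than $\sup t$ keeps $t$ in $U$. So every pair has two extensions whose intervals $[\sup t,q]$ are disjoint and arbitrarily short. Build a binary tree of pairs below $p$ whose $n$-th level lies in $E_n$ and has pairwise disjoint intervals of length at most $2^{-n}$. The suprema along its branches form a perfect set, which meets $C$. ∎

Any such $u$ is a limit node whose proper initial segments lie in $U$. Also $t_n\to u$, and $\sup u<q_n$ for all $n$.

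Suppose first that, for some $k$, the set $\{(t,q):t\in F_k\}$ is dense below some pair. Apply the claim with every $E_n$ equal to this set and $C=B_k$. We get $u\in F_k\cap D_k$, a contradiction.

Otherwise, each set
$$E_k=\{p:\text{no }(t,q)\prec p\text{ has }t\in F_k\}$$
is dense below every pair. The claim with $C=B$ gives $u\in U$. For each $k$ there is $q$ with $(u,q)\prec(t_k,q_k)$. Hence $u$ belongs to no $F_k$, again a contradiction. ∎

### Part 4

If $E$ contains neither $\omega_1$ nor $\mathbb Q$, then $\sigma E$ is special ([To]; see [LS, §3]). It is then a Q-space, and so a Δ-space. If $E$ contains $\omega_1$, then $\sigma E$ has an uncountable chain. If $E$ contains $\mathbb Q$, then $\sigma\mathbb Q$ is a downward closed subtree of $\sigma E$, hence a subspace. In either case $\sigma E$ is not a Δ-space. ∎

## 4. The constructible universe: proof of Theorem B

We use GCH and the following instance of Fleissner's *diamond for stationary systems*. It holds in $L$ for every regular uncountable $\kappa$ [F1].

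> (SS) Let $R\subseteq\omega^{<\kappa}$. Suppose that $A_g=\{\delta<\kappa:g{\restriction}\delta\in R\}$ is stationary for every $g:\kappa\to\omega$. Then there are functions $g_\delta:\delta\to\omega$ such that $\{\delta\in A_g:g{\restriction}\delta=g_\delta\}$ is stationary for every $g:\kappa\to\omega$.

The sets $A_g$ form a stationary system because $A_g\cap(\delta+1)$ depends only on $g{\restriction}\delta$.

Given $\Phi:X^2\to[X]^{<\omega}$, call $Y\subseteq X$ *Φ-closed* if $\Phi(x,z)\subseteq Y$ for all $x,z\in Y$.

**Lemma 3 ($V=L$).** Let $X$ be a Δ-space of uncountable cardinality $\kappa$, and let $\Phi:X^2\to[X]^{<\omega}$. Put $\theta=\operatorname{cf}\kappa$. Then $X$ is the union of

* a continuous increasing chain $(Y_i)_{i<\theta}$ of Φ-closed sets of size less than $\kappa$, with $Y_0=\emptyset$, and also of
* an increasing sequence $(Z_k)_{k<\omega}$,

such that
$$\overline{Z_k\cap Y_i}\subseteq Y_i\qquad\text{for all }i,k.\tag{1}$$

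*Proof.* Identify the set $X$ with $\kappa$.

*Case 1: $\kappa$ is regular.* Let $R$ consist of the functions $u:\delta\to\omega$, $\delta<\kappa$, such that $\overline{\{u\le n\}}\not\subseteq\delta$ for some $n$.

If some $A_g$ is nonstationary, take a club of Φ-closed ordinals that contains $0$ and misses $A_g$. Let $(Y_i)$ enumerate it and put $Z_k=\{g\le k\}$. Then (1) holds.

Otherwise take $(g_\delta)$ from (SS). Whenever $g_\delta\in R$, choose $n_\delta$ and
$$x_\delta\in\overline{\{g_\delta\le n_\delta\}}\setminus\delta .$$
Let $C$ be the club of those $\delta$ that exceed every defined $x_\gamma$ with $\gamma<\delta$. The points $x_\delta$ with $\delta\in C$ are distinct. So there is $f:X\to\omega$ with $f(x_\delta)=n_\delta+1$ for all of them.

Let $g$ be a majorant of $f$, and take $\delta\in C\cap A_g$ with $g{\restriction}\delta=g_\delta$. Since $\{g\le n_\delta\}$ is closed, it contains $x_\delta$. This contradicts $g\ge f$.

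*Case 2: $\kappa$ is singular.* Fix a continuous strictly increasing sequence of cardinals $(\kappa_i)_{i<\theta}$ with $\kappa_0\ge\theta$ and supremum $\kappa$. A *filtration* is a continuous increasing chain $(Y_i)_{i<\theta}$ of Φ-closed sets with union $X$ and $|Y_i|\le\kappa_i$. We need two facts.

(i) *Given sets $W_i\subseteq X$ with $|W_i|\le\kappa_i$, there is a filtration with $W_i\subseteq Y_i$ for all $i$.*

Enumerate $W_j=\{w_{j,\xi}:\xi<|W_j|\}$, and let $Y_i$ be the Φ-closure of
$$\kappa_i\cup\{w_{j,\xi}:j<\theta,\ \xi<\min(\kappa_i,|W_j|)\}.$$
The chain is continuous because $(\kappa_i)$ is continuous and Φ is finitary.

(ii) *For every filtration there is $g:X\to\omega$ with $|\overline{Y_i\cap\{g\le n\}}|\le\kappa_i$ for all $i,n$.*

By GCH, the pairs $(A,n)$ with $A\subseteq Y_i$, $|\overline A|>\kappa_i$ and $n<\omega$ can be listed in order type at most $\kappa_i^+$. Going through these lists in order of $i$, choose pairwise distinct points $x(i,A,n)\in\overline A$. This is possible because, at any step in the $i$-th list, at most $\kappa_i+\sum_{j<i}\kappa_j^+=\kappa_i$ points have been used.

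Let $f(x(i,A,n))=n+1$, let $f=0$ elsewhere, and let $g$ be a majorant of $f$. If $A=Y_i\cap\{g\le n\}$ had $|\overline A|>\kappa_i$, then $g(x(i,A,n))\le n$, which is impossible. This proves (ii).

Alternating (i) and (ii), construct filtrations $(Y_i^m)_{i<\theta}$ and functions $g^m$, for $m<\omega$, such that
$$Y_i^{m+1}\supseteq\bigcup_n\overline{Y_i^m\cap\{g^m\le n\}}\supseteq Y_i^m .$$
Then $Y_i=\bigcup_mY_i^m$ defines a filtration. Let $i(x)=\min\{i:x\in Y_i\}$ and
$$Z_{m,n}=\{x:\ x\in Y^m_{i(x)},\ g^m(x)\le n\}.$$
These countably many sets cover $X$. Since $Z_{m,n}\cap Y_i\subseteq Y_i^m\cap\{g^m\le n\}$, each of them satisfies (1). Take finite unions to obtain $(Z_k)$, and insert $\emptyset$ at the start of the chain. ∎

**Proposition 4 ($V=L$).** Every compact Δ-space $X$ is σ-point-finite.

*Proof.* We use induction on $|X|$. Countable spaces are σ-closed discrete, so let $X$ be uncountable.

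The space $X$ is scattered. Let $\rho$ be its Cantor–Bendixson rank function. Choose clopen sets $O_x\ni x$ such that $\rho(z)<\rho(x)$ for all $z\in O_x\setminus\{x\}$. By compactness there are finite sets $\Phi(x,z)$ such that
$$C\subseteq\bigcup\{O_w:w\in C\cap\Phi(x,z)\}\quad\text{for }C=O_x\cap O_z\text{ and for }C=O_x\setminus O_z.\tag{2}$$
Take $(Y_i)$ and $(Z_k)$ from Lemma 3 for this Φ.

*Step 1: representatives in $Y_i$.* For $y\in\bigcup_{x\in Y_i}O_x$, choose $r=r_i(y)\in Y_i$ of least rank with $y\in O_r$. We claim that
$$y\in O_z\iff r\in O_z\qquad(z\in Y_i).\tag{3}$$
Let $C$ be whichever of $O_r\cap O_z$ and $O_r\setminus O_z$ contains $y$. By (2), there is $w\in C\cap Y_i$ with $y\in O_w$. Since $w\in O_r$, minimality of $\rho(r)$ forces $w=r$. So $r\in C$, which proves (3).

If $r'$ is another choice of least rank, then (3) gives $r\in O_{r'}$, so $r=r'$. Hence, as $i$ grows, $\rho(r_i(y))$ is nonincreasing, and it drops whenever $r_i(y)$ changes. It follows that
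$$R(y)=\{r_i(y):r_i(y)\text{ is defined}\}$$
is finite.

*Step 2: the assignments.* The sets $K_{i,k}=\overline{Z_k\cap Y_i}\subseteq Y_i$ are compact Δ-spaces of size less than $|X|$. By induction, $K_{i,k}$ has decreasing witnesses $W_n^{i,k}$ to σ-point-finiteness. Put $W_n^{i,k}(x)=\emptyset$ for $x\notin K_{i,k}$.

Every $x$ lies in $Y_{i+1}\setminus Y_i$ for a unique $i=j(x)$. For this $i$ and $n<\omega$, the set
$$C_n(x)=K_{i,n}\cup\bigcup_{k\le n}\bigl(K_{i+1,k}\setminus W_n^{i+1,k}(x)\bigr)$$
is a compact subset of $Y_{i+1}\setminus\{x\}$. Cover $C_n(x)\cap O_x$ by finitely many sets $O_z$ with $z\in C_n(x)\cap O_x$. None of them contains $x$, since $\rho(z)<\rho(x)$. Let $U_n(x)$ be $O_x$ minus their union.

Then $U_n(x)$ is a neighbourhood of $x$ that misses $C_n(x)$. By (3),
$$y\in U_n(x)\ \Longrightarrow\ r_{i+1}(y)\text{ is defined and lies in }U_n(x).\tag{4}$$

*Step 3: verification.* Fix $y$, and choose $k$ with $R(y)\subseteq Z_k$. Each $r\in R(y)$ belongs to $K_{j(r)+1,k}$. So there is $n\ge k$ for which
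$$F=\bigcup_{r\in R(y)}\bigl(W_n^{j(r)+1,k}\bigr)^{-1}(r)$$
is finite.

Suppose $y\in U_n(x)$, and put $i=j(x)$ and $r=r_{i+1}(y)$. By (4), $r\notin C_n(x)$. Since $r\in Z_n$ and $r\notin K_{i,n}$, we have $r\notin Y_i$. Thus $j(r)=i$. Since $r\in K_{i+1,k}\setminus C_n(x)$, we have $r\in W_n^{i+1,k}(x)$, so $x\in F$. Therefore $U_n^{-1}(y)$ is finite. ∎

*Proof of Theorem B.* A locally compact Δ-space is a subspace of a compact Δ-space, so it is σ-point-finite by Proposition 4. The converse is Lemma 2(c). Statements 1, 2 and 3 follow from Lemma 2(d), (a) and (c), respectively. ∎

## 5. Products in ZFC: proof of Theorem C

Let $X$ not be σ-point-finite. We construct a Δ-space $Y$ such that $X\times Y$ is not a Δ-space.

### The space $Y$

Put $P=\omega^X$, $\mu=|P|$, $\lambda=\mu^{++}$, $B=P\times\lambda$ and $H=\omega^B$. The space $Y$ consists of $B$ together with isolated points $(\varphi,E)$, where $\varphi:H\to\omega$ and $E\subseteq B$ is infinite. The basic neighbourhoods of $b\in B$ are
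$$N(b,F,K)=\{b\}\cup\{(\varphi,E):\ b\in E,\ E\cap K=\emptyset,\ \varphi(h)\ge h(b)\text{ for all }h\in F\},$$
where $F\subseteq H$ and $K\subseteq B\setminus\{b\}$ are finite.

These sets are clopen, since $N(b',\emptyset,\{b\})$ misses $N(b,F,K)$ when $b'\neq b$. The space is $T_1$, since $N(b,\emptyset,\{b'\})$ omits $(\varphi,E)$ when $b'\in E\setminus\{b\}$. Hence $Y$ is Tychonoff.

Given $f:Y\to\omega$, put $h=f{\restriction}B$. Assign $N(b,\{h\},\emptyset)$ to $b\in B$, and singletons to the other points. If $(\varphi,E)\in N(b,\{h\},\emptyset)$, then $f(b)\le\varphi(h)$. So $Y$ is a Δ-space by Lemma 1.

### A reduction

Suppose that $X\times Y$ is a Δ-space. Then so is $X$. Define $f(x,(p,\xi))=p(x)$ on $X\times B$, and $f=0$ elsewhere. Take an assignment for $f$ as in Lemma 1(b). We may assume that it gives each $(x,b)\in X\times B$ a neighbourhood of the form
$$U(x,b)\times N(b,F(x,b),K(x,b)).$$

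For $\xi<\lambda$, let $\Gamma(\xi)$ be the set of second coordinates of members of $\bigcup_{x,p}K(x,(p,\xi))$. Then $|\Gamma(\xi)|\le\mu$. Hajnal's theorem [Haj] says that, for $\nu<\lambda$, every map $\Gamma:\lambda\to[\lambda]^{<\nu}$ has a free set of size $\lambda$. Here *free* means that $\eta\notin\Gamma(\xi)$ for distinct members $\xi,\eta$.

Choose distinct ordinals $\xi_p$ $(p\in P)$ in a free set. Put $b_p=(p,\xi_p)$ and $E=\{b_p:p\in P\}$. Then $E\cap K(x,b_p)=\emptyset$ for all $x,p$.

It suffices to find $y\in X$ and pairs $(x_n,p_n)$ such that:

(α) $y\in U(x_n,b_{p_n})$ and $p_n(x_n)\ge n$ for all $n$;

(β) for every $h\in H$, the set $\{h(b_{p_n}):n<\omega,\ h\in F(x_n,b_{p_n})\}$ is bounded.

Indeed, let $\varphi(h)$ be a bound in (β). Then $(y,(\varphi,E))$ lies in the assigned neighbourhood of every $(x_n,b_{p_n})$, while $f(x_n,b_{p_n})\ge n$. This contradicts the choice of the assignment.

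### Finding the sequence

Call $Q\subseteq P$ *thin* if $\{p(x):p\in Q\}$ is bounded for infinitely many $x$. Call $Q$ *large* if it is not a countable union of thin sets. The set $P$ is large. For, given thin sets $Q_n$, choose distinct coordinates at which they are bounded, and a function exceeding each bound at its coordinate.

Every countable partition of a large set has a large piece. So we can choose large sets $Q_s$, indexed by the finite sequences $s$ of finite subsets of $H$, such that
$$Q_{s^\frown R}\subseteq Q_s,\quad\text{and }p\mapsto h(b_p)\text{ is constant on }Q_{s^\frown R}\text{ for each }h\in R.$$
Since $Q_s$ is not thin, we can choose $p_{s,x}\in Q_s$ for all $x\in X$ so that $p_{s,x}(x)\ge|s|$ for all but finitely many $x$. Write
$$F_s(x)=F(x,b_{p_{s,x}}),\qquad U_s(x)=U(x,b_{p_{s,x}}).$$

Let $\Sigma_n(x)$ be the set of sequences $s$ of length $n$ such that $s(j)\subseteq F_{s\restriction j}(x)$ for all $j<n$. It is finite and nonempty. Put
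$$m_n(x)=\max\{|F_s(x)|:s\in\Sigma_n(x)\}.$$
Because $X$ is a Δ-space, there are decreasing neighbourhood assignments $W_n$ such that $m_n$ is bounded on each $W_n^{-1}(y)$ and
$$W_n(x)\subseteq\bigcap_{s\in\Sigma_n(x)}U_s(x).$$

Because $X$ is not σ-point-finite, there is $y$ for which all the sets $W_n^{-1}(y)$ are infinite. Fix a nonprincipal ultrafilter on $X$ containing these sets. "Almost all" will refer to it.

We recursively define $s_n$ so that $s_n\in\Sigma_n(x)$ for almost all $x$. Start with $s_0=\emptyset$. Given $s_n$, put
$$R_n=\{h:\ h\in F_{s_n}(x)\text{ for almost all }x\}.$$
The sizes $|F_{s_n}(x)|$ are bounded on a set in the ultrafilter, so $R_n$ is finite. Hence $s_{n+1}=s_n{}^\frown R_n$ belongs to $\Sigma_{n+1}(x)$ for almost all $x$.

Now choose points $x_n$ recursively so that

* $y\in W_n(x_n)$, $\ s_n\in\Sigma_n(x_n)$ and $p_{s_n,x_n}(x_n)\ge n$;
* $F_{s_n}(x_n)\cap\bigcup_{j<n}F_{s_j}(x_j)\subseteq R_n$.

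Almost every point meets these requirements. For the second one, note that only finitely many functions $h\notin R_n$ have to be avoided.

Put $p_n=p_{s_n,x_n}$. Then (α) holds. If $h$ belongs to two of the sets $F_{s_n}(x_n)$, then $h\in R_n$ for some $n$. In that case $h(b_{p_m})$ is constant for $m>n$, because $p_m\in Q_{s_{n+1}}$. So (β) holds.

Together with Lemma 2(c) and (d), this proves the first two assertions of Theorem C.

For the last assertion, Balogh [Ba] constructed in ZFC a paracompact Q-space $X$ that is not σ-discrete. It is a Δ-space, and by Lemma 2(b) it is not σ-point-finite. With $Y$ as above, $X\oplus Y$ is a Δ-space whose square is not a Δ-space. ∎

## 6. Independence: proof of Theorem D

### Part 1

Start with a model of GCH, in which the injections $\iota_\alpha$ are fixed.

**The space.** A condition $p\in\mathbb P_0$ consists of a finite set $I^p\subseteq\omega_1$, a number $\ell^p$, and, for each $\alpha\in I^p$, a string $z^p_\alpha\in2^{\ell^p}$ and a finite partial function $c^p_\alpha$ from $\omega$ to $\alpha$. The order is extension. This is a version of Cohen forcing. It adds distinct reals $z_\alpha\in2^\omega$ and, for $\alpha>0$, functions $c_\alpha:\omega\to\alpha$. Put $Z=\{z_\alpha:\alpha<\omega_1\}$, $L_0=\emptyset$, and
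$$L_\alpha=\{c_\alpha(n):\ z_{c_\alpha(n)}{\restriction}n=z_\alpha{\restriction}n\}\qquad(\alpha>0).$$
Every neighbourhood of $z_\alpha$ contains $z_\gamma$ for all but finitely many $\gamma\in L_\alpha$. So the sets $L_\alpha$ have pairwise finite intersections.

Let $\Psi=\{d_\alpha,a_\alpha:\alpha<\omega_1\}$. The points $d_\alpha$ are isolated, and the basic neighbourhoods of $a_\alpha$ are
$$\{a_\alpha\}\cup\{d_\gamma:\gamma\in L_\alpha\setminus J\},\qquad J\text{ finite}.$$
This space is locally compact and Hausdorff. The map $\Psi\to Z$ sending $a_\alpha$ and $d_\alpha$ to $z_\alpha$ is continuous and two-to-one.

**Making $\Psi$ a Δ-space.** For $f:\omega_1\to\omega$, let $\mathbb M(f)$ consist of the pairs $(w,u)$ of finite sets $w\subseteq2^{<\omega}\times\omega$ and $u\subseteq\omega_1\times\omega$ such that:

(a) if $(\alpha,n)\in u$, then $f(\alpha)\le n$;

(b) if $(\sigma,m)\in w$, $(\alpha,n)\in u$ and $\sigma\subseteq z_\alpha$, then $m\le n$.

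The order is coordinatewise reverse inclusion. The conditions with a given $w$ form a centred set, so $\mathbb M(f)$ is ccc.

Any condition can be extended by adding $(\alpha,n)$ to $u$, for $n$ large. It can also be extended by adding $(z_\alpha{\restriction}l,f(\alpha))$ to $w$, where $l$ is large enough to separate $z_\alpha$ from the other reals mentioned in $u$. So, if $w_G$ is the union of the first coordinates of the generic filter, then
$$z\mapsto\max\{m:(\sigma,m)\in w_G,\ \sigma\subseteq z\}$$
is a majorant on $Z$ of the function $z_\alpha\mapsto f(\alpha)$.

Follow $\mathbb P_0$ by a finite support iteration of posets $\mathbb M(\dot f_\xi)$, $\xi<\omega_2$. By the usual bookkeeping, arrange that every $f:\omega_1\to\omega$ in the final model is treated. The whole forcing is ccc. In the final model $Z$ is a Δ-space, and therefore so is $\Psi$.

**Amalgamation.** Let $S^p\subseteq\omega_2$ denote the support of a condition $p$. Call $p$ *determined* if, for each $\xi\in S^p$:

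* $p(\xi)$ is the check name of a pair $(w^p_\xi,u^p_\xi)$;
* the first coordinates of members of $u^p_\xi$ lie in $I^p$;
* the strings in $w^p_\xi$ have length at most $\ell^p$.

Determined conditions are dense, by induction on the maximum of the support: decide the last coordinate, treat the earlier ones, and then extend the $\mathbb P_0$-part.

Suppose that $q,q'$ are determined and $r_0\in\mathbb P_0$ extends both their $\mathbb P_0$-parts. Suppose also that, for each $\xi\in S^q\cap S^{q'}$, the pair
$$(w^q_\xi\cup w^{q'}_\xi,\ u^q_\xi\cup u^{q'}_\xi)$$
satisfies (b) for the strings of $r_0$. Then $r_0$, followed by the coordinatewise unions, is a common extension of $q$ and $q'$. This follows by induction on $\xi$, since each instance of (a) is already forced by $q{\restriction}\xi$ or by $q'{\restriction}\xi$.

**$\Psi^2$ is not a Δ-space.** Define $f(a_\alpha,a_\beta)=\iota_\beta(\alpha)$ for $\alpha<\beta$, and $f=0$ elsewhere on $\Psi^2$. Suppose that $p$ forces $\dot g$ to be a majorant of $f$. For each limit $\gamma<\omega_1$, choose a determined $p_\gamma\le p$ that has $\gamma,\gamma+1\in I^{p_\gamma}$ and decides $\dot g(d_\gamma,d_{\gamma+1})$.

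By the Δ-system lemma and a counting argument, there is an uncountable set $\Gamma$ of limit ordinals with the following properties.

* All $p_\gamma$ $(\gamma\in\Gamma)$ decide the same value $k$ and have the same string length.
* The sets $I^{p_\gamma}$ form a Δ-system with root $I$, and $\gamma,\gamma+1\notin I$. The $\mathbb P_0$-parts agree on $I$.
* The supports form a Δ-system with root $S$. For $\xi\in S$, the set $w^{p_\gamma}_\xi$ does not depend on $\gamma$.
* For $\gamma,\delta\in\Gamma$ there is a bijection $\pi_{\gamma\delta}:I^{p_\gamma}\to I^{p_\delta}$ that fixes $I$ pointwise, sends $\gamma,\gamma+1$ to $\delta,\delta+1$, preserves the strings, and carries $u^{p_\gamma}_\xi$ to $u^{p_\delta}_\xi$ for each $\xi\in S$.

By amalgamation, these conditions are pairwise compatible.

Take $\beta\in\Gamma$ such that $\Gamma\cap\beta$ has order type at least $\omega\cdot2$. Since $\iota_{\beta+1}$ is injective, there is $\alpha\in\Gamma\cap\beta$ with $\Gamma\cap\alpha$ infinite and $\iota_{\beta+1}(\alpha)>k$. The open set $\{\dot g>k\}$ is forced to contain $(a_\alpha,a_{\beta+1})$. So there are a determined $q\le p_\alpha,p_\beta$ and a finite set $J$ with
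$$q\Vdash\ \dot g(d_\eta,d_\nu)>k\ \text{ for all }\eta\in L_\alpha\setminus J\text{ and }\nu\in L_{\beta+1}\setminus J.\tag{5}$$
By lengthening the strings, we may assume that $n=\ell^q$ is outside the domains of $c^q_\alpha$ and $c^q_{\beta+1}$.

Choose $\gamma\in\Gamma\cap\alpha$ such that
$$I^{p_\gamma}\cap I^q=I,\qquad S^{p_\gamma}\cap S^q=S,\qquad \gamma,\gamma+1\notin J.$$
Only finitely many $\gamma$ fail these requirements. For $\eta\in I^{p_\gamma}$, put $\eta'=\pi_{\gamma\alpha}(\eta)$, with the one exception $(\gamma+1)'=\pi_{\gamma\beta}(\gamma+1)=\beta+1$.

Extend the $\mathbb P_0$-part of $q$ to $r_0$ as follows. Give each $\eta\in I^{p_\gamma}\setminus I$ the string $z^q_{\eta'}$ and the function $c^{p_\gamma}_\eta$. Also set
$$c_\alpha(n)=\gamma,\qquad c_{\beta+1}(n)=\gamma+1.$$
Then $r_0$ extends the $\mathbb P_0$-part of $p_\gamma$ as well.

For $\xi\in S$ we have $w^{p_\gamma}_\xi\subseteq w^q_\xi$. Moreover, if $(\eta,m)\in u^{p_\gamma}_\xi$, then $(\eta',m)\in u^q_\xi$, and $\eta,\eta'$ have the same string in $r_0$. Thus (b) for the union follows from (b) for $q$.

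Amalgamation gives $r\le q,p_\gamma$ with $\mathbb P_0$-part $r_0$. This condition forces
$$\gamma\in L_\alpha\setminus J,\qquad\gamma+1\in L_{\beta+1}\setminus J,\qquad\dot g(d_\gamma,d_{\gamma+1})=k,$$
contradicting (5).

**Conclusion.** Let $K$ be the one-point compactification of $\Psi$. It is a Δ-space of size $\aleph_1$ with empty third derived set, and $K^2\supseteq\Psi^2$ is not a Δ-space. Since $K$ is scattered, Lemma 2(a) and (c) show that it is not a countable union of Eberlein compacta. ∎

In this model $Z$ is also a Δ-set of reals whose square is not a Δ-space, because the induced map $\Psi^2\to Z^2$ is continuous and finite-to-one.

### Part 2

Work in a model with a nonspecial Aronszajn tree $T$ that is a Q-space [LS, Fact 3.2]. Order $T'=T\times\{0,1\}$ by
$$(s,i)<(t,j)\iff s<t,\ \text{ or }\ s=t\text{ and }i<j.$$
Then $T'$ is a Hausdorff Aronszajn tree. The projection onto $T$ is continuous and two-to-one, so $T'$ is a Δ-space.

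The set $T\times\{1\}$ consists of isolated points and is order-isomorphic to $T$. If $T'$ were a Q-space, this set would be a countable union of closed discrete sets. Then $T$ would be special by Lemma 2(d).

If $\psi:T'\to\mathbb R$ were strictly increasing, choosing a rational between $\psi(t,0)$ and $\psi(t,1)$ would give a strictly increasing map $T\to\mathbb Q$. Again $T$ would be special. ∎
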